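\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\rk}{\operatorname{rk}}

\title{Non-complex ribbon cobordisms between quasipositive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a quasipositive fibered knot $K$ such that, for every $g\geq 1$, there is a ribbon cobordism of genus $g=g_4(T)-g_4(K)$ from $K$ to a two-stranded torus knot $T$, although no complex cobordism connects $K$ and $T$. For $g=1$, the mirror of $8_{20}$ and the trefoil form another such pair. This answers a question of Borodzik and Tru\"ol in the negative. We also show that their counterexamples to a question of Feller can be replaced by strongly quasipositive ones in every genus.
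\end{abstract}
\maketitle

\section{Introduction}

All manifolds and embeddings are smooth, and knots are oriented. A \emph{cobordism} from a knot $K_0$ to a knot $K_1$ is a compact, connected, oriented surface $\Sigma\subset S^3\times[0,1]$ bounded by $-K_0\times\{0\}$ and $K_1\times\{1\}$. It is \emph{ribbon} if the height function on $\Sigma$ is Morse and has no local maxima. Its genus is at least $|g_4(K_1)-g_4(K_0)|$, where $g_4$ is the $4$-genus, and $\Sigma$ is \emph{optimal} if equality holds.

Let $C\subset\C^2$ be a non-singular algebraic curve that meets two concentric round spheres transversally, in a knot $K_0$ on the smaller sphere and a knot $K_1$ on the larger one. The portion of $C$ between the spheres is a \emph{complex cobordism} from $K_0$ to $K_1$. A complex cobordism \emph{between} two knots may run in either direction. Three constraints are classical.
\begin{itemize}
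\item Both knots are \emph{quasipositive}, that is, closures of products of conjugates of the Artin generators $\sigma_i$ \cite{Rud83,BO01}.
\item The cobordism is optimal, of genus $g_4(K_1)-g_4(K_0)$ \cite{KM93,Rud93}.
\item The cobordism is ribbon, by the maximum principle.
\end{itemize}

Feller \cite{Fel16} asked whether the first two constraints already guarantee that a complex cobordism exists. Borodzik and Tru\"ol \cite[Theorem 1.2]{BT26} gave counterexamples for every genus $g\geq0$. Their pairs of knots violate the third constraint: they admit no ribbon cobordism of genus $g$. This led them to the following question.

\begin{quest}[{\cite[Question 1.4]{BT26}}]\label{q:BT}
If two quasipositive knots are joined by an optimal ribbon cobordism, must they be joined by a complex cobordism?
\end{quest}

We show that the answer is no in every positive genus, even when one of the knots is a torus knot and the other is fixed once and for all. We write $\overline{J}$ for the mirror of a knot $J$.

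\begin{thm}\label{thm:main}
There is a quasipositive fibered knot $K$ with $g_4(K)=6$ such that the following holds for every $g\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an optimal cobordism of genus $g$ from $K$ to the torus knot $T_{2,2g+13}$ whose only critical points are saddles. In particular, it is ribbon in both directions.
\item There is no complex cobordism between $K$ and $T_{2,2g+13}$.
\end{enumerate}
For $g=1$, both statements also hold with the quasipositive fibered knot $\overline{8_{20}}$ in place of $K$ and the trefoil $T_{2,3}$ in place of $T_{2,2g+13}$.
\end{thm}

The knot $K$ is the closure of $\sigma_2\sigma_1^2\sigma_3^6\sigma_2^2\sigma_1^{-3}\sigma_3^7$. It belongs to an infinite family with the same behavior, see Proposition~\ref{prop:family}.

By (a), no obstruction to ribbon cobordisms can prove (b). We use instead that the double branched cover of a complex cobordism is Stein. For a Stein cobordism to an L-space, the Ozsv\'ath--Szab\'o inequality between correction terms turns out to be \emph{strict} in certain \spinc{} structures (Theorem~\ref{thm:strict}). This is a consequence of a vanishing result of Ghiggini \cite{Ghi06}, which builds on work of Plamenevskaya \cite{Pla04}. Donaldson's theorem then shows that any optimal cobordism between our knots would give equality.

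Combining Donaldson's theorem with correction terms is a technique due to Greene \cite{Gre14}. Contact invariants of double branched covers were studied in \cite{Pla06}. The closest earlier works on the symplectic side are \cite{EG22,LZ22}, where symplectic cobordisms from quasipositive knots to torus knots are constructed and used to restrict fillings of branched covers, and \cite{ER21}, where Stein cobordisms between lens spaces are obstructed.

A knot is \emph{strongly quasipositive} if it is the closure of a product of the bands $\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_i\cdots\sigma_{j-2})^{-1}$. For $g=0$, Borodzik and Tru\"ol found a strongly quasipositive counterexample to Feller's question by a computer calculation \cite[Proposition 1.3]{BT26}. Our second result extends this to all genera.

\begin{prop}\label{prop:sqp}
For each $g\geq0$, there are strongly quasipositive knots which are joined by an optimal cobordism of genus $g$, but by no ribbon cobordism of genus $g$ in either direction. Hence there is no complex cobordism between them.
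\end{prop}

We do not obtain the common strengthening of Theorem~\ref{thm:main} and Proposition~\ref{prop:sqp}. Our obstruction says nothing about concordances, and the knots $K$ and $\overline{8_{20}}$ are not strongly quasipositive. Thus two cases of Question~\ref{q:BT} are left open.

\begin{quest}
Does a ribbon concordance between quasipositive knots imply the existence of a complex concordance?
\end{quest}

\begin{quest}
Does an optimal ribbon cobordism between strongly quasipositive knots imply the existence of a complex cobordism?
\end{quest}

Nor do we settle Feller's question for two knots that are both fibered and strongly quasipositive \cite[Question 1.5]{BT26}.

\subsubsection*{Organization.}
The obstruction is developed in Section~\ref{sec:covers} and applied in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Section~\ref{sec:sqp} contains the proof of Proposition~\ref{prop:sqp}. Two diagrammatic calculations needed in Section~\ref{sec:main} are carried out in Section~\ref{sec:details}.

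\section{Double branched covers of complex cobordisms}\label{sec:covers}

Given a cobordism $\Sigma$ from $K_0$ to $K_1$, we write $Y_i=\Sigma_2(K_i)$ for the double branched cover of $K_i$, and $W$ for the double cover of $S^3\times[0,1]$ branched along $\Sigma$. Thus $\partial W=-Y_0\sqcup Y_1$, and the groups $H_1(Y_i)$ have odd order. Singular homology has integer coefficients unless stated otherwise.

\subsection{Classical results}

\begin{lem}\label{lem:ribbon}
Suppose $\Sigma$ is ribbon of genus $g$, with $b$ local minima. Then $W$ is obtained from $Y_0\times[0,1]$ by attaching $b$ one-handles and $b+2g$ two-handles. The map $H_1(Y_1)\to H_1(W)$ is onto, $H_2(W,Y_0)$ is free of rank $2g$, and $b_2(W)=2g$.
\end{lem}
\begin{proof}
A critical point of index $i$ on $\Sigma$ contributes an $(i+1)$-handle to $W$, see for instance \cite{Liv23}. Turned upside down, the decomposition has no $1$-handles, which gives the surjectivity. Hence $H_1(W,Y_0)$ is finite. The chain complex of $(W,Y_0)$ has the form $\Z^{b+2g}\to\Z^b$, so $H_2(W,Y_0)\cong\Z^{2g}$. The last claim follows because $Y_0$ is a rational homology sphere.
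\end{proof}

\begin{lem}\label{lem:stein}
Suppose $\Sigma$ is complex. Then $W$ is a Stein cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$, for some contact structures $\xi_i$, and $c_1(W)=0$. Moreover, $W$ is contained in a Stein filling of $(Y_1,\xi_1)$.
\end{lem}
\begin{proof}
Let the curve be $C=\{f=0\}$ with $f$ square-free, and let the spheres be centered at the origin, with radii $r_0<r_1$. The affine surface $S=\{z^2=f(x,y)\}\subset\C^3$ is non-singular. It carries the nowhere vanishing holomorphic form $dx\wedge dy/z$, so $c_1(S)=0$. Consider the functions
\[\rho_\varepsilon=|x|^2+|y|^2+\varepsilon|z|^2\]
on $S$. The function $\rho_0$ is proper. Since $C$ is transverse to the spheres, $r_0^2$ and $r_1^2$ are regular values of $\rho_0$, and $W=\rho_0^{-1}[r_0^2,r_1^2]$. For small $\varepsilon>0$ we therefore have $W\cong\rho_\varepsilon^{-1}[r_0^2,r_1^2]$, and $\rho_\varepsilon$ is strictly plurisubharmonic. The required filling is $\{\rho_\varepsilon\leq r_1^2\}$.
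\end{proof}

We use Heegaard Floer homology over $\F_2$. Let $Y$ be a rational homology sphere with a \spinc{} structure $\ft$. Then $\HF^\infty(Y,\ft)\cong\F_2[U,U^{-1}]$. The map $\HF^\infty(Y,\ft)\to\HF^+(Y,\ft)$ is injective in gradings at least $d(Y,\ft)$ and zero in lower gradings, and $Y$ is an \emph{L-space} if this map is onto for all $\ft$. Lens spaces are L-spaces, and $d(-Y,\ft)=-d(Y,\ft)$.

\begin{thm}[{\cite[Theorem 9.6 and its proof]{OS03}}]\label{thm:OS}
Let $V$ be a negative definite $4$-manifold with $b_1(V)=0$ and a \spinc{} structure $\s$. Set
\[\delta(V,\s)=\tfrac14\bigl(c_1(\s)^2+b_2(V)\bigr).\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\partial V$ is a rational homology sphere, then $\delta(V,\s)\leq d(\partial V,\s|_{\partial V})$.
\item If $V$ is a cobordism between rational homology spheres, then $F^\infty_{V,\s}$ is an isomorphism of degree $\delta(V,\s)$.
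\end{enumerate}
\end{thm}

A contact structure $\xi$ on $Y$ has an invariant $c^+(\xi)\in\HF^+(-Y,\ft_\xi)$, which is annihilated by $U$ \cite{OS05}. It is non-zero if $\xi$ is Stein fillable, see \cite[Theorem 1.5]{OS05} and \cite{Ghi06}. For a cobordism $V$ from $Y$ to $Y'$, let $\overline V$ be the same oriented manifold regarded as a cobordism from $-Y'$ to $-Y$.

\begin{thm}[{\cite[Lemma 2.11]{Ghi06}}]\label{thm:ghiggini}
Let $V$ be the symplectic cobordism from $(Y,\xi)$ to $(Y',\xi')$ given by Legendrian surgery on a link. Then $F^+_{\overline V,\s}(c^+(\xi'))=0$ for every \spinc{} structure $\s$ on $V$ other than the canonical one.
\end{thm}

\subsection{An obstruction to complex cobordisms}

Let $\ft_1$ be the unique \spinc{} structure on $Y_1$ with $c_1(\ft_1)=0$. Without the strictness, the next inequality holds for all negative definite cobordisms.

\begin{thm}\label{thm:strict}
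Let $\Sigma$ be a complex cobordism from $K_0$ to $K_1$, and suppose that $Y_1$ is an L-space. Then $W$ is negative definite. If $\s$ is a \spinc{} structure on $W$ with $\s|_{Y_1}=\ft_1$ and $c_1(\s)\neq0$, then
\[d(Y_0,\s|_{Y_0})+\delta(W,\s)<d(Y_1,\ft_1).\]
\end{thm}
\begin{proof}
Symplectic fillings of L-spaces have $b_2^+=0$ \cite[Theorem 1.4]{OS04}. So $W$ is negative definite by Lemma~\ref{lem:stein}, and $b_1(W)=0$ by Lemma~\ref{lem:ribbon}. Since $c_1(W)=0$, we have $\ft_{\xi_1}=\ft_1$, and $\s$ is not the canonical \spinc{} structure.

We first show that $F^+_{\overline W,\s}(c^+(\xi_1))=0$. Being Stein, $W$ splits as $W_1\cup_{Y'}W_2$, where $W_1$ consists of $1$-handles and $W_2$ is given by Legendrian surgery on a link in $Y'$ \cite{CE12}. We have
\[H^2(W,W_2)\cong H^2(W_1,Y')\cong H_2(W_1,Y_0)=0,\]
so a \spinc{} structure on $W$ is determined by its restriction to $W_2$. It follows that $\s|_{W_2}$ is not canonical. It also follows that the composition law \cite[Theorem 3.4]{OS06} has a single term, so that $F^+_{\overline W,\s}$ factors through $F^+_{\overline W_2,\s|_{W_2}}$. The vanishing is now a consequence of Theorem~\ref{thm:ghiggini}.

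The class $c^+(\xi_1)$ is non-zero and lies in the kernel of $U$. As $Y_1$ is an L-space, $c^+(\xi_1)$ is therefore the image of the non-zero element $\theta\in\HF^\infty(-Y_1,\ft_1)$ of grading $-d(Y_1,\ft_1)$. By Theorem~\ref{thm:OS}(ii), the element $F^\infty_{\overline W,\s}(\theta)$ is non-zero and has grading $-d(Y_1,\ft_1)+\delta(W,\s)$. Its image in $\HF^+(-Y_0)$ is $F^+_{\overline W,\s}(c^+(\xi_1))=0$. Hence this grading is smaller than $d(-Y_0,\s|_{Y_0})=-d(Y_0,\s|_{Y_0})$.
\end{proof}

When $K_1$ is a two-stranded torus knot, we can turn Theorem~\ref{thm:strict} into a statement about lattices. The \emph{lattice} of a negative definite $4$-manifold is its second homology modulo torsion, equipped with minus the intersection form. The \emph{norm} of a vector $v$ is $v\cdot v$. A vector $w$ is \emph{characteristic} if $w\cdot v\equiv v\cdot v\pmod 2$ for all $v$. In the standard lattice $\Z^n$, with orthonormal basis $e_1,\dots,e_n$, this means that all coordinates of $w$ are odd.

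\begin{prop}\label{prop:lattice}
Suppose there is a complex cobordism of genus $g$ from $K_0$ to $T_{2,N}$, where $N>0$ is odd. Let $X$ be a negative definite $4$-manifold with $\partial X=Y_0$ and $H_1(X)=0$. Let $L$ be its lattice, let $w\in L$ be characteristic, and set $n=\rk L+2g+1$. Then there are an isometric embedding $L\subset\Z^n$ and a vector $h\in\Z^n$ of norm $N$, orthogonal to $L$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the vector $w+h$ is characteristic in $\Z^n$;
\item if all coordinates of $h$ lie in $\{-1,0,1\}$, then every $e_i$ with $e_i\cdot h=0$ belongs to $L$.
\end{enumerate}
\end{prop}
\begin{proof}
The manifold $Y_1=\Sigma_2(T_{2,N})$ is $+N$-surgery on the unknot, and $d(Y_1,\ft_1)=(N-1)/4$ by \cite[Proposition 4.8]{OS03}. Let $D$ be the disk bundle over $S^2$ of Euler number $-N$, so that $\partial D=-Y_1$. By Theorem~\ref{thm:strict} and Lemma~\ref{lem:ribbon}, the closed manifold
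\[Z=X\cup_{Y_0}W\cup_{Y_1}D\]
is negative definite, with $H_1(Z)=0$ and $b_2(Z)=n$. By Donaldson's theorem \cite{Don87}, its lattice is $\Z^n$. Let $h$ be the class of the zero section of $D$, and let $L_W$ be the lattice of $W$. By the Mayer--Vietoris sequence, the orthogonal sum $L\oplus L_W\oplus\Z h$ has odd index in $\Z^n$. The lattice $L_W$ is even, because $c_1(W)=0$. So $w+h$ is characteristic in a sublattice of odd index, and hence in $\Z^n$. This proves (i).

For (ii), we may assume that $h=e_1+\dots+e_N$. For any choice of signs, the vector
\[\kappa=h\pm e_{N+1}\pm\dots\pm e_n\]
is characteristic. So it is Poincar\'e dual to $c_1(\s)$ for a \spinc{} structure $\s$ on $Z$. We have $\kappa\cdot h=N$. This gives $c_1(\s|_D)^2=-N$, and it shows that $c_1(\s)$ vanishes in $H^2(Y_1)\cong H^2(D)/N H^2(D)$, that is, $\s|_{Y_1}=\ft_1$. Since $c_1(\s)^2=-n$, Theorem~\ref{thm:OS}(i) yields
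\begin{align*}
d(Y_0,\s|_{Y_0})+\delta(W,\s|_W)&\geq\delta(X,\s|_X)+\delta(W,\s|_W)\\
&=\frac{(-n+N)+(n-1)}{4}=d(Y_1,\ft_1).
\end{align*}
By Theorem~\ref{thm:strict}, this forces $c_1(\s|_W)=0$. Thus $\kappa$ is orthogonal to $L_W$ for all choices of signs. Taking differences, we see that $e_i$ is orthogonal to $L_W$ for each $i>N$. It is also orthogonal to $h$, so $e_i\in L\otimes\Q$.

Finally, $e_i\cdot h=0$ implies that $e_i$ lies in the subgroup $H_2(X\cup W)$ of $H_2(Z)$. The quotient $H_2(X\cup W)/H_2(X)$ embeds in $H_2(W,Y_0)$, which is torsion-free by Lemma~\ref{lem:ribbon}. Therefore $e_i\in L$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.2}}\label{sec:main}

Let $p\geq0$ and $q\geq1$ be integers such that $m=p+q$ is odd. We define $K_{p,q}$ to be the closure of the $4$-braid
\[\beta_{p,q}=\sigma_2\,\sigma_1^2\,\sigma_3^p\,\sigma_2^2\,\sigma_1^{-3}\,\sigma_3^q.\]
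We obtain Theorem~\ref{thm:main} as a special case of the following result.

\begin{prop}\label{prop:family}
The link $K_{p,q}$ is a quasipositive fibered knot with $g_4(K_{p,q})=(m-1)/2$, and $K_{0,1}=\overline{8_{20}}$. Moreover, the following holds for all $g\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an optimal cobordism of genus $g$ from $K_{p,q}$ to $T_{2,m+2g}$ whose only critical points are saddles.
\item If $p,q\geq6$, or if $(p,q,g)=(0,1,1)$, then there is no complex cobordism between $K_{p,q}$ and $T_{2,m+2g}$.
\end{enumerate}
\end{prop}

The proof of (b) uses the lattice
\[L_{p,q}=\Bigl\{(x,y,z)\in\Z^m\times\Z\times\Z\ \Big|\ \sum_{i=1}^m x_i=0,\ \ \sum_{i=1}^p x_i=y+2z\Bigr\},\]
in which the norm of $(x,y,z)$ is $x_1^2+\dots+x_m^2+2y^2+z^2$. It has three properties that we will need.
\begin{enumerate}[label=(L-\arabic*)]
\item\label{L:rank} It has rank $m$.
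\item\label{L:unit} It has no vector of norm $1$, as $(0,0,\pm1)$ violates the second equation.
\item\label{L:char} The vector $w=(0,2,-1)$ is characteristic, because $w\cdot(x,y,z)=4y-z$ and the norm of $(x,y,z)$ has the parity of $z$.
\end{enumerate}

\begin{lem}\label{lem:filling}
The manifold $\Sigma_2(K_{p,q})$ bounds a negative definite $4$-manifold $X$ with $H_1(X)=0$ and lattice $L_{p,q}$.
\end{lem}

We prove Lemma~\ref{lem:filling} in Section~\ref{sec:goeritz}.

\begin{lem}\label{lem:embedding}
Let $p,q\geq6$. Under any isometric embedding $L_{p,q}\subset\Z^n$, the vector $w$ has exactly one odd coordinate.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_m$ be the standard basis of $\Z^m$. The lattice $L_{p,q}$ contains the vectors
\begin{gather*}
r_i=(f_i-f_{i+1},0,0)\qquad(1\leq i<m,\ i\neq p),\\
u=(f_1-f_{p+1},1,0),\qquad v=(f_1+f_2-f_{p+1}-f_{p+2},0,1),
\end{gather*}
of norms $2$, $4$ and $5$, respectively. They satisfy $w=2u-v-r_1+r_{p+1}$.

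We claim that $r_i=e_i-e_{i+1}$ for all $i\neq p$, after permuting the $e_i$ and changing their signs. We may take $r_1=e_1-e_2$ and $r_2=e_2-e_3$. Then $r_3$ is $e_3-e_4$ or $-e_1-e_2$. The second option is congruent to $r_1$ modulo $2$, which is impossible since $r_4\cdot r_3$ is odd and $r_4\cdot r_1=0$. For $4\leq i<p$, the vector $r_i$ is orthogonal to $r_1,\dots,r_{i-2}$. So its first $i-1\geq3$ coordinates are equal, hence zero, and we may take $r_i=e_i-e_{i+1}$. For the same reason the first $p$ coordinates of $r_{p+1},\dots,r_{m-1}$ vanish. Repeating the argument for these vectors proves the claim.

Set $E=e_1+\dots+e_p$ and $E'=e_{p+1}+\dots+e_m$. The products of $u$ and $v$ with the $r_i$ show that
\begin{align*}
u&=e_1-e_{p+1}+aE+a'E'+u',\\
v&=e_1+e_2-e_{p+1}-e_{p+2}+bE+b'E'+v',
\end{align*}
where $a,a',b,b'\in\Z$ and $u',v'$ are orthogonal to $e_1,\dots,e_m$. If $a$ or $a'$ is non-zero, then $u$ has at least five non-zero coordinates, which is impossible. If $b$ or $b'$ is non-zero, then $v$ has at least four non-zero coordinates in the corresponding block and at least two in the other block, which is also impossible. Hence $a=a'=b=b'=0$, and $v'$ has norm $1$. The lemma follows, because $w=2u'-v'$.
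\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
We repeatedly use the relation
\begin{equation}\label{eq:braid}
\sigma_i\sigma_j\sigma_i^k=\sigma_j^k\sigma_i\sigma_j\qquad\text{for }|i-j|=1\text{ and }k\in\Z.
\end{equation}
Deleting the factor $\sigma_2^2$ from $\beta_{p,q}$ leaves $\sigma_2\sigma_1^{-1}\sigma_3^m$, whose closure is $T_{2,m}$. The deletion does not affect the permutation, so $K_{p,q}$ is a knot. Set $\gamma=\sigma_2\sigma_1^2\sigma_2^2\sigma_1^{-3}$. By \eqref{eq:braid},
\begin{gather*}
\beta_{p,q}=(\sigma_3^{-1}\sigma_2^p\sigma_3)\,\gamma\,\sigma_3^q,\\
(\sigma_2\sigma_1^2)^{-1}\gamma\,(\sigma_2\sigma_1^2)=\sigma_2^2\sigma_1^{-3}\sigma_2\sigma_1^2=(\sigma_2^3\sigma_1\sigma_2^{-3})\,\sigma_1.
\end{gather*}
The last word is the usual quasipositive $3$-braid for $\overline{8_{20}}$ \cite{KnotInfo}. Since $\beta_{0,1}=\gamma\sigma_3$, we get $K_{0,1}=\overline{8_{20}}$. In general, $\beta_{p,q}$ is a product of $m+2$ conjugates of generators. So $K_{p,q}$ is quasipositive, and $g_4(K_{p,q})=(m-1)/2$ by \cite{Rud93}. Fiberedness is checked in Section~\ref{sec:fibered}.

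(a) In the two-string tangle $\sigma_2^2$, one strand is the band sum of a straight strand with a positively oriented meridian of the other strand. Cutting this band is an oriented saddle move. It turns $K_{p,q}$ into the union of $T_{2,m}$ with a positive meridian, which is the closure of the $3$-braid $\sigma_1^m\sigma_2^2$. Inserting a generator into a braid word is also an oriented saddle move. One insertion gives
\[\sigma_1^m\sigma_2\sigma_1\sigma_2=\sigma_1^{m+1}\sigma_2\sigma_1,\]
whose closure is $T_{2,m+2}$, and $2g-2$ further insertions give $T_{2,m+2g}$. These $2g$ saddles form a cobordism of genus $g$. It is optimal because $g_4(T_{2,m+2g})=g_4(K_{p,q})+g$.

(b) Put $N=m+2g$. Since $g_4(T_{2,N})>g_4(K_{p,q})$, a complex cobordism between the two knots would run from $K_{p,q}$ to $T_{2,N}$ and have genus $g$. Suppose one exists. We apply Proposition~\ref{prop:lattice} to the manifold $X$ from Lemma~\ref{lem:filling} and to the vector $w$ from \ref{L:char}. By \ref{L:rank} we have $n=N+1$, so we obtain an embedding $L_{p,q}\subset\Z^{N+1}$ and a vector $h$ of norm $N$.

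We claim that $h$ has $N$ coordinates equal to $\pm1$ and one coordinate equal to $0$. If $(p,q,g)=(0,1,1)$, this holds for every vector of norm $N=3$ in $\Z^4$. If $p,q\geq6$, then $w$ has exactly one odd coordinate by Lemma~\ref{lem:embedding}. Since $w+h$ is characteristic, $h$ has $N$ odd coordinates, and the claim follows from $h\cdot h=N$.

By Proposition~\ref{prop:lattice}(ii), the lattice $L_{p,q}$ now contains a vector of norm $1$. This contradicts \ref{L:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:family} to $K=K_{6,7}$, for which $m=13$, and to $K_{0,1}=\overline{8_{20}}$, for which $m=1$.
\end{proof}

The restriction to $g=1$ is necessary for $\overline{8_{20}}$. Inserting $\sigma_2^4$ into $\sigma_2^3\sigma_1\sigma_2^{-3}\sigma_1$ gives $\sigma_2^3\sigma_1\sigma_2\sigma_1$, whose closure is $T_{2,5}$. By \cite[Lemma 6]{Fel16}, there is thus a complex cobordism from $\overline{8_{20}}$ to $T_{2,5}$. It is the rigidity provided by Lemma~\ref{lem:embedding} that makes a single knot work for all $g$.

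\section{Construction of strongly quasipositive knots}\label{sec:sqp}

We prove Proposition~\ref{prop:sqp}. The satellite construction is that of \cite{Tru22}, with the companions used in \cite[Section 4]{BT26}. The obstruction is a version of Livingston's metacyclic bounds on critical points \cite{Liv23}, and we give the short argument in full.

\subsection{The knots}

For a knot $C$, plumb a positive Hopf band to an annulus with core $C$ and framing $-1$, and let $P(C)$ be the boundary of the resulting surface. This is a satellite knot with companion $C$, pattern $T_{2,3}$ and winding number $0$. If $C$ is slice, then $P(C)$ is concordant to $T_{2,3}$. If $C$ has a Legendrian representative with Thurston--Bennequin number $-1$, then the annulus is a quasipositive surface \cite{Rud95}. In that case so is the plumbing \cite{Rud98}, and $P(C)$ is strongly quasipositive.

The knots $C_0=\overline{9_{46}}$ and $C_1=\overline{10_{140}}$ have both of these properties \cite{KnotInfo,BT26}. So do the connected sums $\ell C_i$ of $\ell$ copies. The Alexander polynomials are
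\[\Delta_{C_0}(t)=2t^2-5t+2,\qquad\Delta_{C_1}(t)=(t^2-t+1)^2.\]
Given $g\geq0$ and $\ell\geq1$, define the connected sums
\[K_0=(2g+1)\,P(\ell C_0),\qquad K_1=(3g+1)\,P(\ell C_1).\]
They are strongly quasipositive, and concordant to $(2g+1)T_{2,3}$ and $(3g+1)T_{2,3}$, respectively. Hence they are joined by an optimal cobordism of genus $g$.

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:sqp}}{Proposition 1.3}}

We show that, for large $\ell$, there is no ribbon cobordism of genus $g$ between these knots in either direction.

The manifold $\Sigma_2(P(C))$ arises from $\Sigma_2(T_{2,3})$ by replacing two solid tori with copies of the exterior of $C$. The cores of these solid tori are the lifts of a loop around one band of the Seifert surface. The symmetrized Seifert matrix $\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$ shows that $H_1(\Sigma_2(P(C)))\cong\Z/3$, and that this group is generated by the meridian of either copy of the exterior. Consequently, $Y_i=\Sigma_2(K_i)$ is the union of a manifold independent of $\ell$ with at most $6g+2$ copies of the exterior $E_i$ of $\ell C_i$. The group $H_1(Y_i)$ is an $\F_3$-vector space of dimension at least $2g+1$, generated by the meridians of these copies.

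Let $k$ be a field containing a primitive cube root of unity $\omega$. For a character $\chi\colon H_1(M)\to\{1,\omega,\omega^2\}$, write $b_j(M;\chi)$ for the dimension of the $j$-th homology of $M$ with coefficients in $k$ twisted by $\chi$. By the Mayer--Vietoris sequence, there is a constant $c$, depending on $g$ but not on $\ell$ or $\chi$, such that
\begin{equation}\label{eq:MV}
\Bigl|\,b_1(Y_i;\chi)-\sum_E b_1(E;\chi)\Bigr|\leq c,
\end{equation}
where $E$ runs over the copies of $E_i$ in $Y_i$.

If $\chi$ is trivial on $E$, then $b_1(E;\chi)=1$. Otherwise $b_1(E;\chi)$ is the nullity over $k$ of $\omega V-V^T$, where $V$ is a Seifert matrix of $\ell C_i$. This nullity is at least $\ell$ if $\Delta_{C_i}(\omega)=0$, and it is zero if not. Note that
\[\Delta_{C_0}(\omega)=-7\omega,\qquad\Delta_{C_1}(\omega)=4\omega^2.\]

Now let $\{i,j\}=\{0,1\}$, and suppose there is a ribbon cobordism of genus $g$ from $K_i$ to $K_j$, with double branched cover $W$. Take $k=\F_7$ if $i=0$ and $k=\F_4$ if $i=1$. Then $\Delta_{C_i}(\omega)=0$ and $\Delta_{C_j}(\omega)\neq0$.

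By Lemma~\ref{lem:ribbon}, the kernel of $H_1(Y_i)\to H_1(W)$ is generated by $2g$ elements, so this map is non-zero. Also $H_1(W)$ is a quotient of $H_1(Y_j)$, hence an $\F_3$-vector space. So there is a character $\chi$ on $H_1(W)$ that is non-trivial on $Y_i$, and therefore on some copy of $E_i$. From \eqref{eq:MV} we obtain
\begin{equation}\label{eq:bounds}
b_1(Y_i;\chi)\geq\ell-c,\qquad b_1(Y_j;\chi)\leq6g+2+c.
\end{equation}

On the other hand, the handle decomposition in Lemma~\ref{lem:ribbon} gives
\[b_1(W;\chi)\leq b_1(Y_j;\chi),\qquad b_2(W,Y_i;\chi)-b_1(W,Y_i;\chi)=2g.\]
Since $b_0(Y_i;\chi)=0$, the exact sequence of the pair $(W,Y_i)$ then shows that
\[b_1(Y_i;\chi)\leq b_1(W;\chi)+2g\leq b_1(Y_j;\chi)+2g.\]
This contradicts \eqref{eq:bounds} once $\ell>8g+2+2c$. \qed

\section{Details of the calculations for \texorpdfstring{$K_{p,q}$}{K(p,q)}}\label{sec:details}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:filling}}{Lemma 3.2}}\label{sec:goeritz}

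Two applications of \eqref{eq:braid} give
\[\sigma_2^2\sigma_1^{-3}=\sigma_2\sigma_1^{-1}\sigma_2^{-3}\sigma_1\sigma_2=\sigma_1^{-1}\sigma_2^{-1}\sigma_1\sigma_2^{-2}\sigma_1\sigma_2,\]
and therefore
\begin{equation}\label{eq:word}
\beta_{p,q}=\sigma_2\,\sigma_1\,\sigma_3^p\,\sigma_2^{-1}\,\sigma_1\,\sigma_2^{-2}\,\sigma_1\,\sigma_2\,\sigma_3^q.
\end{equation}
Consider the closed braid diagram of the word \eqref{eq:word}. Color white the regions between the first and second strands, and those between the third and fourth. Let $F$ be the checkerboard surface formed by the remaining regions. Let $X_F$ be the double cover of $B^4$ branched along a pushed-in copy of $F$, so that $\partial X_F=\Sigma_2(K_{p,q})$.

We recall the description of $X_F$ from \cite[Theorems 1 and 3]{GL78}. It is the union of two $4$-balls glued along a thickening of $F$, so it is simply connected. Capping off cycles in both balls identifies $H_1(F)$ with $H_2(X_F)$. This group is generated by the boundaries of the white regions $R$, whose sum is zero. The self-intersection number of a class $\sum t_R R$ is $-Q(t)$, where
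\[Q(t)=\sum_c\epsilon(c)\,(t_R-t_{R'})^2.\]
Here $c$ runs over the crossings, and $R,R'$ are the white regions at $c$. The sign $\epsilon(c)$ is $+1$ for the letters $\sigma_1$, $\sigma_2^{-1}$, $\sigma_3$ and $-1$ for their inverses. As a check on the sign, the same recipe applied to $\sigma_1^N$ gives the negative definite $A_{N-1}$ form of the Milnor fiber.

There are three white regions $A_0,A_1,A_2$ between the first two strands. The region $A_0$ meets both letters $\sigma_2$, the region $A_1$ meets $\sigma_2^{-1}$, and $A_2$ meets the two crossings of $\sigma_2^{-2}$. There are $m$ white regions $B_0,\dots,B_{m-1}$ between the last two strands, numbered cyclically. The region $B_0$ meets the first letter of \eqref{eq:word}, and $B_p$ meets the other four crossings $\sigma_2^{\pm1}$. Writing $a_i$ and $b_i$ for the coefficients of these regions, with $b_m=b_0$, we get
\begin{align*}
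Q={}&\sum_{i=1}^m(b_{i-1}-b_i)^2+(a_0-a_1)^2+(a_1-a_2)^2+(a_2-a_0)^2\\
&+(a_1-b_p)^2+2(a_2-b_p)^2-(a_0-b_0)^2-(a_0-b_p)^2.
\end{align*}
Normalize $b_p=0$, and put $x_i=b_{i-1}-b_i$ and $\lambda=x_1+\dots+x_p=b_0$. Then $H_2(X_F)$ consists of the integer tuples $(x,a_0,a_1,a_2)$ with $\sum x_i=0$, and
\begin{equation}\label{eq:Q}
Q=\sum_{i=1}^m x_i^2+3a_1^2-2a_1a_2+4a_2^2-\lambda^2+2a_0(\lambda-a_1-a_2).
\end{equation}

Let $s\in H_2(X_F)$ be the class of $A_0$. The boundary of $A_0$ is an unknotted simple closed curve on $F$, so $s$ is represented by an embedded sphere. By \eqref{eq:Q}, this sphere has self-intersection zero, and its intersection number with a general class is $a_1+a_2-\lambda$. In particular, it meets the class of $A_1$ algebraically once. Surgery on the sphere therefore yields a manifold $X$ with the same boundary as $X_F$, with $H_1(X)=0$, and with $H_2(X)=s^\perp/\Z s$.

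Passing to $s^\perp/\Z s$ amounts to imposing $\lambda=a_1+a_2$ and forgetting $a_0$. The form \eqref{eq:Q} becomes
\[\sum_{i=1}^m x_i^2+2(a_1-a_2)^2+a_2^2.\]
With $y=a_1-a_2$ and $z=a_2$, the constraint reads $\lambda=y+2z$. So $X$ is negative definite with lattice $L_{p,q}$. \qed

\subsection{Fiberedness of \texorpdfstring{$K_{p,q}$}{K(p,q)}}\label{sec:fibered}

In terms of the band $\sigma_{1,3}=\sigma_1\sigma_2\sigma_1^{-1}$, we have
\[\beta_{p,q}=\sigma_2\,\sigma_3^p\,\sigma_1\,\sigma_{1,3}^2\,\sigma_1^{-2}\,\sigma_3^q,\qquad\gamma=\sigma_2\,\sigma_1\,\sigma_{1,3}^2\,\sigma_1^{-2}.\]
Each of these words defines a Seifert surface, with one disk for each strand and one band for each letter. The surface of $\gamma$ has three disks and six bands, so it has genus two. Its boundary $\overline{8_{20}}$ is a fibered knot of genus two \cite{KnotInfo}, so it is the fiber surface. The surface of $\beta_{p,q}$ is the Murasugi sum, along the third disk, of the surface of $\gamma$ and the fiber surface of $T_{2,m}$. It is therefore a fiber surface \cite{Sta78}.

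This also shows that the Seifert genus of $K_{p,q}$ is $g_4(K_{p,q})+2$. The two genera agree for strongly quasipositive knots \cite{Rud93}, so no $K_{p,q}$ is strongly quasipositive.

\end{document}
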